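\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\Lam{\Lambda}
\def\la{\lambda}
\def\vp{\varphi}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\ov{\overline}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\def\BK{{\mathbb K}}
\def\clb{{\mathcal B}}
\def\clk{{\mathcal K}}
\def\cll{{\mathcal L}}
\def\cln{{\mathcal N}}
\def\cly{{\mathcal Y}}
\def\ran{\operatorname{Ran}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\diag{\operatorname{diag}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Rk}[Tm]{Remark}
\newtheorem{Ee}[Tm]{Example}
\newtheorem{Dn}[Tm]{Definition}

\title{GBDT with nontrivial seeds: characterisation of the Weyl functions and the inverse problem for the focusing matrix NLS equation}
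\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all the Weyl functions which the generalised B\"acklund-Darboux transformation (GBDT) produces from a plane wave, or from any other finite-gap seed, of the focusing rectangular matrix nonlinear Schr\"odinger (NLS) equation. We also recover the transformation from the Weyl function. For a scalar plane wave, these functions are the rational maps of the spectral curve which vanish at infinity and commute with the antipodal map, and the degree of the map determines the least order of GBDT. Moreover, a solution which is bounded together with its $x$-derivative, and whose Weyl function is algebraic at two different times, is proved to be finite-gap.
\end{abstract}

Mathematics Subject Classification. Primary 35Q55; Secondary 34A55, 34B20, 37K35.

\vspace{0.2em}

{\bf Keywords.} Focusing matrix NLS, nontrivial seed, Darboux matrix, algebraic Weyl function, inverse problem, finite-gap solution.

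\section{Introduction}

The focusing matrix nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\I v_t+\tfrac12 v_{xx}+vv^*v=0,
\end{equation}
where $v(x,t)$ is an $m_1\times m_2$ matrix function, is the compatibility condition $G_t-F_x+[G,F]=0$ of the systems $y_x=Gy$ and $y_t=Fy$ with
\begin{gather}\label{GF}
G=\I zj+jV,\qquad F=-\I z^2j-zjV+\tfrac{\I}{2}(V_x+jV^2),\\
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}.\nonumber
\end{gather}
The first of them is the skew-selfadjoint Dirac system. The generalised B\"acklund-Darboux transformation (GBDT), due to A.~Sakhnovich \cite{Sa94,Sa01,SSR}, builds a new solution of \eqref{nls} from a known solution $v_0$ (the seed) and a triple of matrices.

For the seed $v_0=0$, the Weyl theory of GBDT is complete. Its Weyl functions are exactly the strictly proper rational matrix functions, and the triple is recovered from the Weyl function explicitly. See \cite{GKS} for square and \cite{FKKS} for rectangular potentials.

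For exponential seeds, the direct problem was studied in \cite{Sa21,Sa25}. In particular, \cite[Theorem 4.4]{Sa25} expresses the evolution of the Weyl function through the triple in the case of the scalar seed $a\E^{2\I(cx+dt)}$. The expression is rational in $z$ and $\sqrt{(z-c)^2+|a|^2}$. These papers do not determine which functions arise in this way, and they do not recover the triple. In contrast to the case $v_0=0$, rationality is not sufficient (see Example \ref{EeNo}).

In this paper, we solve both problems for all $m_1,m_2$ and all finite-gap seeds. The criterion is stated in terms of the orthogonal projection $P(z)$ onto the graph of the Weyl function. The results are as follows.
\begin{itemize}
\item GBDT of a bounded seed is global and bounded whenever the matrix $S(0,0)$ of the triple is invertible, and the evolution formula holds in this generality (Theorem \ref{TmDir}).
\item The Weyl functions of finite-gap solutions are exactly the algebraic functions vanishing at infinity for which the branches of $P$ commute. If the Weyl function of a bounded solution is algebraic at two times, then the solution is finite-gap (Theorem \ref{TmRig} and Corollary \ref{CyBij}).
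\item Such a function comes from GBDT of a given finite-gap seed, up to a constant rotation of the seed, if and only if finitely many integer invariants of $P$ equal those of the seed. In this case we recover a triple (Theorem \ref{TmInv}).
\item For plane waves, the criterion and the recovery are explicit (Theorem \ref{TmPW}). In the setting of \cite{Sa25}, we also find the least order of the triple (Theorem \ref{TmSc}).
\end{itemize}

It is classical that finite-gap potentials have algebraic Weyl functions; see \cite{Du} for matrix operators and \cite{DJ} for a spectral characterisation in the ergodic selfadjoint case. Proposition \ref{PnLax} is a version of the standard construction of Lax flows \cite{FNR}. Dressing by rational unitary matrix functions is studied in \cite{TU}, and it is known to preserve the finite-gap property (see, e.g., \cite{KK}). For hyperelliptic curves, Darboux transformations were used to create or remove singular points \cite{EK,GW} and to move Dirichlet data \cite{GST}. Corollary \ref{CySc} is a focusing counterpart of those results, whereas Theorem \ref{TmInv} covers arbitrary spectral curves and multiplicities.

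Theorem \ref{TmRig} is related to the theorem of Zhang \cite{Zh} that a solution of the scalar cubic NLS which vanishes on a half-line at two times is zero. Later results of this kind, such as \cite{EKPV}, compare a solution with one and the same second solution at both times. Here, no second solution is given in advance.

Section \ref{Dir} treats the direct problem. Algebraic Weyl functions are studied in Section \ref{Alg}, and the inverse problem is solved in Section \ref{Inv}. Plane waves and examples are considered in Section \ref{PW}.

We put $m=m_1+m_2$, $P_+=(I_m+j)/2$ and $f^\#(z)=f(\ov z)^*$. The blocks of vectors and matrices correspond to the blocks of $j$. The range of a matrix is denoted by $\ran$, and $\BC_\pm$ are the open upper and lower half-planes. The polynomial part of a Laurent series at infinity is denoted by $(\cdot)_+$.

\section{GBDT with bounded seeds and evolution of the Weyl functions}\label{Dir}

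{\bf 1.} Let $\Omega$ be $\BR^2$, $\BR\times[0,T]$ or $[0,\infty)\times[0,T]$, where $T>0$. By $\clb(\Omega)$ we denote the set of solutions of \eqref{nls} such that $v,v_x,v_{xx},v_t$ are continuous and $v,v_x$ are bounded on $\Omega$. For such $v$, let $W(x,t,z)$ be the common solution of $W_x=GW$ and $W_t=FW$ with $W(0,0,z)=I_m$. It is entire in $z$. Since $G^\#=-G$ and $F^\#=-F$, we have $W^\#W=I_m$.

Let $\|v\|\le M$. By \cite[Proposition 2.4]{FKKS}, for each $(x,t)$ there is a unique $m_2\times m_1$ matrix function $\vp(x,t,z)$, holomorphic for $\Im z>M$, such that the solutions of the Dirac system which start at $x$ from the columns of
\[
Y(x,t,z)=\begin{bmatrix}I_{m_1}\\ \vp(x,t,z)\end{bmatrix}
\]
are square integrable on $[x,\infty)$. It is the {\it Weyl function} at $(x,t)$. The function $\vp(0,t,z)$ is denoted by $\vp(t,z)$ in \cite{Sa25}.

We use the cones $\clk_\ve=\{y\in\BC^m:\ |y_2|\le\ve|y_1|\}$.

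\begin{La}\label{LaCone}
Let $y'=(\I\theta j+N(\tau))y$, where $\|N\|\le K$, $0<\ve\le1$ and $|\Im\theta|\ge 2K/\ve>0$. If $\Im\theta>0$, a solution which lies outside $\clk_\ve$ at some point stays outside for larger $\tau$, and $|y_2|$ increases there. If $\Im\theta<0$, a solution which lies in $\clk_\ve$ stays there for larger $\tau$.
\end{La}
{\it Proof.} Let $\eta=\Im\theta>0$. If $|y_2|\ge\ve|y_1|$, then $|y|\le\sqrt2|y_2|/\ve$, and so $(|y_2|^2)'\ge(2-\sqrt2)\eta|y_2|^2$. If $|y_2|=\ve|y_1|$, then also $|y|\le\sqrt2|y_1|$, and so $(|y_1|^2)'\le0$. This proves the first claim. The second follows after reversing $\tau$. $\Box$

\medskip
For $\Im z>2M$, the lemma places all square integrable solutions of the Dirac system in the cone with $\ve=2M/\Im z$. Hence, their values at $x$ form precisely the space $\ran Y(x,t,z)$. Since $F$ is bounded on $\Omega$ for each $z$, the $t$-system preserves square integrability. Thus,
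\begin{equation}\label{trans}
\|\vp(x,t,z)\|\le 2M/\Im z,\qquad \ran Y(x,t,z)=W(x,t,z)\ran Y(0,0,z).
\end{equation}
For fixed $t$, these arguments need only a continuous bounded potential.

\medskip
{\bf 2.} Fix a seed $v_0\in\clb(\BR^2)$. The objects corresponding to it carry the index $0$. A {\it triple of order} $n\ge 0$ consists of $n\times n$ matrices $A$ and $S(0,0)=S(0,0)^*$ and of an $n\times m$ matrix $\Lam(0,0)$ such that $\det S(0,0)\ne0$ and
\begin{equation}\label{id}
AS-SA^*=\I\Lam\Lam^*
\end{equation}
holds at $(0,0)$. The matrix functions $\Lam=[\Lam_1\ \ \Lam_2]$ and $S$ are defined by
\begin{align}
&\Lam_x=-\I A\Lam j-\Lam jV_0,\quad
\Lam_t=\I A^2\Lam j+A\Lam jV_0-\tfrac\I2\Lam\big((V_0)_x+jV_0^2\big),\label{Lam}\\
&S_x=\Lam j\Lam^*,\quad
S_t=-A\Lam j\Lam^*-\Lam j\Lam^*A^*+\I\Lam jV_0\Lam^*.\label{S}
\end{align}
The basic theorem on GBDT (see \cite{Sa94,Sa01,SSR}, and \cite[Section 2]{Sa25} for the present notation) states the following. Identity \eqref{id} holds for all $x,t$. Wherever $S$ is invertible,
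\begin{equation}\label{v}
v=v_0+2\Lam_1^*S^{-1}\Lam_2
\end{equation}
satisfies \eqref{nls}, and the Darboux matrix $w_A=I_m-\I\Lam^*S^{-1}(A-zI_n)^{-1}\Lam$ satisfies
\begin{equation}\label{wA}
(w_A)_x=Gw_A-w_AG_0,\quad (w_A)_t=Fw_A-w_AF_0,\quad w_A^\#w_A=I_m.
\end{equation}

\begin{Tm}\label{TmDir}
For every seed $v_0\in\clb(\BR^2)$ and every triple, $S(x,t)$ is invertible on $\BR^2$ and $v\in\clb(\BR^2)$. For large $\Im z$, the Weyl function of $v$ at any point $(x,t)$ is
\begin{equation}\label{evol}
\vp=(w_{21}+w_{22}\vp_0)(w_{11}+w_{12}\vp_0)^{-1},
\end{equation}
where $w_{ik}$ are the blocks of $w_A(x,t,z)$ and $\vp_0=\vp_0(x,t,z)$.
\end{Tm}
{\it Proof.} Let $\mathcal H=\ker S(x_0,t_0)$. As in the proof of \cite[Proposition 2.3]{Sa25}, identity \eqref{id} gives $\Lam(x_0,t_0)^*\mathcal H=0$ and $A^*\mathcal H\subseteq\mathcal H$. By \eqref{Lam}, the restriction of $\Lam^*$ to $\mathcal H$ therefore satisfies homogeneous linear equations in $x$ and $t$, and so it vanishes on $\BR^2$. By \eqref{S}, the restriction of $S$ to $\mathcal H$ is constant. Hence, $\mathcal H\subseteq\ker S(0,0)=0$.

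Put $q(z)=\det(zI_n-A)$. Then $qw_A$ is a polynomial in $z$ of degree $n$, and its norm equals $|q(z)|$ for real $z$. Interpolation at $n+1$ fixed real points shows that its coefficients are bounded on $\BR^2$. By \eqref{wA},
\[
G=(w_AG_0w_A^\#)_+,\qquad F=(w_AF_0w_A^\#)_+.
\]
Thus, $v$ and $v_x$ are bounded. The required smoothness follows from \eqref{Lam}--\eqref{v}.

For large $|z|$, both $w_A$ and $w_A^{-1}=w_A^\#$ are bounded on $\BR^2$. So $w_A$ maps the square integrable solutions for $v_0$ onto those for $v$. That is, $\ran Y=w_A\ran Y_0$, which is \eqref{evol}. $\Box$

\begin{Rk}\label{RkExpl}{\rm
Differentiation shows that the solution of \eqref{Lam} is the finite sum of residues
\begin{equation}\label{res}
\Lam(x,t)=\frac1{2\pi\I}\oint(zI_n-A)^{-1}\Lam(0,0)W_0(x,t,z)^{-1}dz,
\end{equation}
where the contour encloses the spectrum of $A$. This formula does not need the matrix square root used in \cite[Theorem 2.6]{Sa25}. If the spectrum of $A$ lies in $\BC_+$, then $S(x,t)$ is the unique solution of \eqref{id}.

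If $S>0$, then \eqref{id} gives $\tr(\Lam^*S^{-1}\Lam)=2\Im(\tr A)$, which is a second proof that $v$ is bounded. In particular, the quadratic growth stated in \cite[Proposition 4.5]{Sa21} for a transformed constant potential cannot occur.}
\end{Rk}

\section{Algebraic Weyl functions and finite-gap solutions}\label{Alg}

{\bf 1.} Let $\vp$ be an algebraic $m_2\times m_1$ matrix function which is holomorphic for large $\Im z$ and {\it vanishes at infinity}, that is, $\vp(\I\eta)\to0$ as $\eta\to+\infty$. For large $R$, it extends to $D_R=\{|z|>R\}\setminus(-\infty,0]$ as a Puiseux series in negative powers of $z$. On $D_R$, we put
\begin{equation}\label{P}
Y=\begin{bmatrix}I_{m_1}\\ \vp\end{bmatrix},\quad
\wt Y=\begin{bmatrix}-\vp^\#\\ I_{m_2}\end{bmatrix},\quad
P=Y(Y^\#Y)^{-1}Y^\#.
\end{equation}
Then $P=P^2=P^\#$, $P\to P_+$ as $z\to\infty$, and $I_m-P=\wt Y(\wt Y^\#\wt Y)^{-1}\wt Y^\#$. For real $z>R$, the matrix $P(z)$ is the orthogonal projection onto $\ran Y(z)$.

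The {\it branches} $\sigma P$ are the analytic continuations of $P$ along closed loops $\sigma$ which avoid the singular points. We take $R$ so large that all of them are holomorphic on $D_R$.

\begin{Dn}
An algebraic function $\vp$ vanishing at infinity is called admissible if the branches of $P$ commute with each other.
\end{Dn}

Let $\cll_N$ be the set of polynomials $L(z)=z^Nj+z^{N-1}L_1+\dots+L_N$ with Hermitian $m\times m$ coefficients, and let $\cll=\bigcup_{N\ge1}\cll_N$. For large $|z|$, denote by $P_L(z)$ the Riesz projection of $z^{-N}L(z)$ corresponding to the eigenvalues near $1$. It is algebraic and holomorphic at infinity, $P_L^\#=P_L$ and $P_L(\infty)=P_+$. Hence, it has the form \eqref{P}.

\begin{La}\label{LaAdm}
A function $\vp$ is admissible if and only if $P=P_L$ for some $L\in\cll$. In particular, admissible functions are holomorphic at infinity.
\end{La}
{\it Proof.} Each branch of $P_L$ commutes with $L$, and so it commutes with the Riesz projection $P_L$. By continuation, any two branches commute.

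Conversely, let $\vp$ be admissible. Commuting idempotents $P,P'$ satisfy $(P-P')^3=P-P'$, and so they coincide if $\|P-P'\|<1$. Apply this to the branch $P'$ obtained by going once around infinity, which also tends to $P_+$. We see that $P$ is single-valued near infinity and hence holomorphic there. The same holds for $\vp=P_{21}P_{11}^{-1}$.

The space of algebraic matrix functions which commute with all the branches of $P$ is invariant under continuation. Therefore, its basis $X_1,\dots,X_r$ in reduced echelon form consists of rational matrix functions. This space contains $2P-I_m$, so that $2P-I_m=\sum f_kX_k$, where the scalar functions $f_k$ are meromorphic at infinity. Truncating their Laurent series far enough, we obtain a rational $X=j+O(1/z)$ which commutes with $P$. For a suitable monic real polynomial $q$, we have $L=q(X+X^\#)/2\in\cll$. The idempotents $P$ and $P_L$ commute and tend to $P_+$. Thus, $P=P_L$. $\Box$

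\medskip
A solution $v$ on $\Omega$ is called {\it finite-gap} if there is $L\in\cll_N$ such that
\begin{equation}\label{Kill}
L(x,t,z):=W(x,t,z)L(z)W(x,t,z)^{-1}\in\cll_N\quad\mbox{for all }(x,t)\in\Omega.
\end{equation}
The curve $\det(L(z)-\mu I_m)=0$ may be singular, reducible or non-reduced.

\begin{Pn}\label{PnLax}
For each $L\in\cll_N$, there is a real-analytic solution $v_L\in\clb(\BR^2)$ satisfying \eqref{Kill}. Its Weyl function at $(x,t)$ corresponds to the projection $P_{L(x,t)}$, and so it is admissible. Any solution satisfying \eqref{Kill} on $\Omega$ equals $v_L$ there. Any continuous potential satisfying \eqref{Kill} for $t=0$, $x\ge0$ equals $v_L(x,0)$.
\end{Pn}
{\it Proof.} Write $J=2P_L-I_m=j+J_1z^{-1}+J_2z^{-2}+\cdots$. The matrices $J_k$ are Hermitian and depend polynomially on the coefficients of $L$. From $J^2=I_m$, we have $jJ_1=-J_1j$ and $jJ_2+J_2j=-J_1^2$.

Suppose that \eqref{Kill} holds. Then $J$, constructed from $L(x,t,z)$, satisfies $J_x=[G,J]$. The coefficients of $z^0$ and $z^{-1}$ in this equation give
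\begin{equation}\label{J12}
J_1=-\I jV,\qquad J_2=-(V_x+jV^2)/2.
\end{equation}
Hence, $G=(g)_+$ and $F=(f)_+$, where $g=\I zJ$ and $f=-\I z^2J$. So $L(x,t,z)$ solves the autonomous systems
\begin{equation}\label{Lax}
L_x=[(g)_+,L],\qquad L_t=[(f)_+,L].
\end{equation}
Both uniqueness claims follow; the second needs only the formula for $J_1$.

Conversely, since $J$ commutes with $L$, we have $[(g)_+,L]=[(g)_+-g,L]=O(z^{N-1})$, and similarly for $f$. These commutators have Hermitian coefficients. Thus, \eqref{Lax} defines two polynomial vector fields on $\cll_N$. They preserve $\tr L(z)^2$, which is the squared Hilbert--Schmidt norm for real $z$. Their trajectories are therefore global and bounded. Along these fields, we have
\[
\partial_t(g)_+-\partial_x(f)_++[(g)_+,(f)_+]
=\big([(f)_+,g]-[(g)_+,f]+[(g)_+,(f)_+]\big)_+=0,
\]
because $([g,f])_+=0$. Hence, the flows commute. Define $V=\I jJ_1$. Then $(g)_+=G$, formulas \eqref{J12} hold, $(f)_+=F$, and the last display is \eqref{nls}. This gives $v_L\in\clb(\BR^2)$.

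Finally, $P_{L(x,t)}=WP_LW^{-1}=P_++O(1/z)$ uniformly on $\BR^2$. The solutions with values in the range of this projection satisfy $|y_2|=O(|y_1|/|z|)$. So they decay exponentially as $x\to\infty$ when $\Im z$ is large. $\Box$

\medskip
{\bf 2.} We now show that commutativity of the branches is forced by algebraicity at a second point. It is convenient to treat the two variables together. Let
\[
U(\tau,z)=W(\tau,0,z),\ \ \theta=z\qquad\mbox{or}\qquad U(\tau,z)=W(0,\tau,z),\ \ \theta=-z^2,
\]
where $0\le\tau\le\ell$. We call these cases horizontal and vertical. In both of them, $U'=(\I\theta j+N)U$, where $\|N\|=O(|\theta/z|)$ for large $z$ and the diagonal blocks of $N$ are bounded. Let $\vp=\vp(0,0,\cdot)$ be algebraic and put
\begin{equation}\label{Psi}
\Psi(\tau,z)=U(\tau,z)\begin{bmatrix}Y(z)&\wt Y(z)\end{bmatrix}\E^{-\I\theta\tau j}.
\end{equation}

\begin{La}\label{LaEst}
Suppose that, for some constant $C$ and all large $z$ on a ray in $D_R$,
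\begin{equation}\label{cone}
\ran U(\tau,z)Y(z)\subseteq\clk_{C/|z|}\qquad(0\le\tau\le\ell).
\end{equation}
Then, on this ray, $\Psi_{11}(\tau,z)^{\pm1}$ and $\Psi_{22}(\tau,\ov z)^{\pm1}$ are bounded, while $\Psi_{21}(\tau,z)$ and $\Psi_{12}(\tau,\ov z)$ are $O(1/|z|)$.
\end{La}
{\it Proof.} A solution which stays in $\clk_{C/|z|}$ satisfies $|y_1'-\I\theta y_1|\le C_1|y_1|$. By Gronwall's inequality, $|\E^{-\I\theta\tau}y_1(\tau)|$ is comparable to $|y_1(0)|$. This gives the estimates of $\Psi_{11}$ and $\Psi_{21}$.

Since $U^\#U=I_m$ and $\wt Y^\#Y=0$, the range of $U(\tau,\ov z)\wt Y(\ov z)$ is orthogonal to the range of $U(\tau,z)Y(z)$. Hence, it lies in the cone $|y_1|\le C|y_2|/|z|$, and the same argument applies to $y_2$. $\Box$

\begin{Tm}\label{TmRig}
{\rm(i)} Let a potential $v(x)$ be continuous and bounded on $[0,\infty)$. Assume that its Weyl function $\vp$ at $x=0$ and its Weyl function at some $x=\ell>0$ are algebraic. Then $\vp$ is admissible, and $v(x)=v_L(x,0)$ on $[0,\infty)$ for every $L\in\cll$ with $P_L=P$.

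{\rm(ii)} Let $v\in\clb(\Omega)$, where $\Omega=[0,\infty)\times[0,T]$ or $\Omega=\BR\times[0,T]$. Assume that $\vp=\vp(0,0,\cdot)$ and $\vp(0,T,\cdot)$ are algebraic. Then $\vp$ is admissible, and $v=v_L$ on $\Omega$ for every $L\in\cll$ with $P_L=P$.
\end{Tm}
{\it Proof.} We use the horizontal case for (i) and the vertical case with $\ell=T$ for (ii). Put $U=U(\ell,z)$, and let $Y_\ell,P_\ell$ correspond to the Weyl function at $\tau=\ell$.

{\it Step 1: admissibility.} By \eqref{trans} and analytic continuation, $\ran UY=\ran Y_\ell$ on $D_R$. As $U$ is unitary for real $z$, we obtain $P_\ell=UPU^{-1}$ for $z>R$, and hence on $D_R$. As $U$ is entire, $\sigma P_\ell=U(\sigma P)U^{-1}$ for every loop $\sigma$. Thus, for $X=\sigma P$ and for $X=(\sigma P)^\#$, both $X$ and $UXU^{-1}$ are algebraic. It follows that
\[
UPX(I_m-P)U^{-1}=(UY)\big[(Y^\#Y)^{-1}Y^\#X\wt Y(\wt Y^\#\wt Y)^{-1}\big](U\wt Y)^\#
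\]
is algebraic too.

Consider the ray $\arg z=3\pi/4$. There $\Im\theta\ge|z|/\sqrt2$ for large $z$, and \eqref{cone} holds by \eqref{trans}. By Lemma \ref{LaEst}, both $UY$ and $(U\wt Y)^\#$ are $O(\E^{-\ell\Im\theta})$. The factor in square brackets grows at most polynomially. An algebraic function which decays exponentially along a ray is zero. Hence,
\[
P(\sigma P)(I_m-P)=0,\qquad P(\sigma P)^\#(I_m-P)=0.
\]
The second equality is equivalent to $(I_m-P)(\sigma P)P=0$. So $P$ commutes with $\sigma P$, and by continuation all the branches commute. The same is true for $P_\ell=UPU^{-1}$. By Lemma \ref{LaAdm}, both Weyl functions are holomorphic at infinity.

{\it Step 2: propagation of $L$.} Let $L\in\cll_N$ and $P_L=P$. We check \eqref{cone} on the eight rays $\arg z=(2k+1)\pi/8$. On them, $|\Im\theta|\ge|\theta|\sin(\pi/8)$, so that Lemma \ref{LaCone} applies with $\ve=C/|z|$ and large $C$.

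If $\Im\theta<0$, then \eqref{cone} follows from Lemma \ref{LaCone} and from $\vp=O(1/z)$. If $\Im\theta>0$ in the horizontal case, it follows from \eqref{trans}. If $\Im\theta>0$ in the vertical case, it follows from Lemma \ref{LaCone}, because $\ran UY=\ran Y_\ell$ lies in the cone for all large $z$.

The set of these rays is symmetric with respect to $\BR$. By Lemma \ref{LaEst}, $\Psi(\tau,\cdot)$ is bounded on each of them. It is holomorphic for $|z|>R$ and is $O(\exp(C_2|z|^2))$. The angles between the rays equal $\pi/4$, and so the Phragm\'en--Lindel\"of theorem shows that $\Psi(\tau,\cdot)$ is holomorphic at infinity. By Lemma \ref{LaEst}, $\Psi(\tau,\infty)$ is block diagonal and invertible.

The matrix $\wh L=\Psi(0,z)^{-1}L\Psi(0,z)$ is block diagonal, since $L$ commutes with $P$. Hence,
\[
U(\tau,z)L(z)U(\tau,z)^{-1}=\Psi(\tau,z)\wh L(z)\Psi(\tau,z)^{-1}=z^N\big(j+O(1/z)\big).
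\]
The left-hand side is entire and is Hermitian for real $z$. So it belongs to $\cll_N$.

In the horizontal case, this step uses only the admissibility of $\vp$, and $\ell$ may be arbitrary. Proposition \ref{PnLax} now gives (i).

In the vertical case, we have obtained $L(0,t,\cdot)\in\cll_N$ for $0\le t\le T$. By \eqref{trans}, the Weyl function at $(0,t)$ corresponds to $P_{L(0,t)}$, and so it is admissible. Applying the horizontal case for each $t$, we obtain \eqref{Kill} on $[0,\infty)\times[0,T]$. Thus, $v=v_L$ there.

{\it Step 3: the half-strip $x\le0$.} Let $\Omega=\BR\times[0,T]$. Interchanging $y_1$ and $y_2$ and replacing $x$ by $-x$, we turn the Dirac system on $(-\infty,0]$ into the Dirac system on $[0,\infty)$ with the potential $v(-x,t)^*$. Therefore, the values at $x=0$ of the solutions which are square integrable at $-\infty$ form a space $\cly_-(t,z)=U(t,z)\cly_-(0,z)$. For large $\Im z$, this space is the graph, over the second block, of a holomorphic contractive function. Using the properties of $\Psi$ from Step 2, we may write
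\[
\Psi(t,z)^{-1}\cly_-(t,z)=\ran\begin{bmatrix}\chi(t,z)\\ I_{m_2}\end{bmatrix},
\]
where $\chi(t,\cdot)$ is holomorphic and bounded for large $\Im z$.

By \eqref{Psi}, $\chi(t,z)=\E^{-2\I z^2t}\chi(0,z)$. Taking $t=T$, we obtain $\chi(0,z)=O(\E^{-2T\Im(z^2)})$ in the first quadrant. A bounded holomorphic function in a half-plane with such decay is zero, by the two-constants theorem on large half-discs. Thus, $\cly_-(t,z)=\ran U(t,z)\wt Y(z)$.

The same is true for $v_L$, which has the same $U$. A bounded potential is determined by its Weyl function \cite[Theorem 2.6]{FKKS}. Hence, $v=v_L$ for $x\le0$. $\Box$

\begin{Cy}\label{CyBij}
The map $v\mapsto\vp(0,0,\cdot)$ is a bijection of the set of finite-gap solutions on $\BR^2$ onto the set of admissible functions.
\end{Cy}
{\it Proof.} The map is well defined and onto by Lemma \ref{LaAdm} and Proposition \ref{PnLax}. If $P_L=P_{L'}$, then Theorem \ref{TmRig} (ii) gives $v_{L'}=v_L$ on a strip. Both solutions are real-analytic, and so they coincide on $\BR^2$. $\Box$

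\begin{Rk}{\rm
Theorem \ref{TmRig} (ii) applies whenever $v(\cdot,0)$ and $v(\cdot,T)$ coincide on $x\ge0$ with two finite-gap potentials, which need not be related to each other. One time is not enough. Indeed, a scalar Schwartz solution with nonzero initial data supported in $x<0$ has $\vp(0,0,\cdot)=0$, whereas the corresponding $v_L$ is zero.}
\end{Rk}

\section{Inverse problem for GBDT with finite-gap seeds}\label{Inv}

{\bf 1.} Let $\vp$ and $\vp_0$ be admissible, with the projections $P$ and $P_0$. Let $\BK$ be the field generated over $\BC(z)$ by the entries of all the branches of $P$ and $P_0$. Continuation along loops defines a finite group $\Gamma$ of automorphisms of $\BK$, whose fixed field is $\BC(z)$.

\begin{Dn}
Admissible functions $\vp$ and $\vp_0$ have the same type if
\begin{equation}\label{type}
\tr\prod_{\sigma\in\alpha}\sigma P=\tr\prod_{\sigma\in\alpha}\sigma P_0\qquad\mbox{for all }\alpha\subseteq\Gamma.
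\end{equation}
\end{Dn}
The products in \eqref{type} are idempotent, and so the traces are integers.

If $u=\diag\{u_1,u_2\}$ is a constant unitary matrix, then $u_1v_0u_2^*$ is a solution along with $v_0$. We call it a {\it rotation} of $v_0$. Its projection is $uP_0u^{-1}$.

We use two known facts.
\begin{itemize}
\item[(W)] In a finite extension of $\BR(z)$, every sum of squares is a sum of two squares. This is a theorem of Witt \cite{Wi}; see also \cite{Pf}.
\item[(AG)] Let $w(z)=I_m+C(zI_n-A)^{-1}B$ be a minimal realisation and let $w^\#w=I_m$. Then there is an invertible matrix $S=S^*$ such that $AS-SA^*=\I BB^*$ and $C=\I B^*S^{-1}$; see \cite{AG}. In other words, $w=w_A(0,0,\cdot)$ for the triple $\{A,S,B\}$.
\end{itemize}

\begin{Tm}\label{TmInv}
Let $v_0$ be a finite-gap solution with the Weyl function $\vp_0$ at $(0,0)$. A function $\vp$ is the Weyl function at $(0,0)$ of a GBDT of a rotation of $v_0$ if and only if $\vp$ is admissible and has the same type as $\vp_0$.

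In this case, the transformed solution is the unique finite-gap solution with the Weyl function $\vp$. The rotation and a triple with $S(0,0)>0$ are recovered by the procedure in the proof.
\end{Tm}
{\it Proof.} Consider a GBDT of a rotation of $v_0$. By Theorem \ref{TmDir}, its Weyl function is algebraic and $P=\wt wP_0\wt w^{-1}$, where $\wt w=w_A(0,0,\cdot)u$ is rational. Hence, $\sigma P=\wt w(\sigma P_0)\wt w^{-1}$ for all $\sigma$, which proves the necessity. If $L_0$ satisfies \eqref{Kill} for the rotated seed, then $(qw_A)L_0(qw_A)^\#$ with $q=\det(zI_n-A)$ satisfies \eqref{Kill} for the transformed solution. So this solution is finite-gap, and Corollary \ref{CyBij} gives its uniqueness.

Now, let $\vp$ be admissible and have the same type as $\vp_0$.

{\it Step 1: joint eigenspaces.} The function $(\sigma P)^\#$ is the continuation of $P^\#=P$ along the reflected loop. So it commutes with $\sigma P$. For real $z>R$, the idempotent $\sigma P(z)$ is therefore normal, and hence Hermitian. Thus, $(\sigma P)^\#=\sigma P$, and likewise for $P_0$.

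It follows that $\#$ maps $\BK$ to itself and commutes with $\Gamma$. Indeed, on the generators $e=(\tau P)_{ik}$ we have $\sigma(e^\#)=(\sigma\tau P)_{ki}=(\sigma e)^\#$, and the same holds for $P_0$.

For $\alpha\subseteq\Gamma$, put
\[
E_\alpha=\prod_{\sigma\in\alpha}\sigma P\,\prod_{\sigma\notin\alpha}(I_m-\sigma P),
\]
and define $E^0_\alpha$ by means of $P_0$ in the same way. The $E_\alpha=E_\alpha^\#$ are mutually annihilating idempotents with the sum $I_m$. Moreover, $\tau E_\alpha=E_{\tau\alpha}$ for $\tau\in\Gamma$, and $P=\sum_{\alpha\ni 1}E_\alpha$. Expanding the products and using \eqref{type}, we obtain $\rank E_\alpha=\rank E_\alpha^0$. Below, we omit those $\alpha$ for which this rank is zero.

{\it Step 2: orthonormal bases.} Choose one $\alpha$ in each $\Gamma$-orbit. Let $\BK_\alpha\subseteq\BK$ be the fixed field of the stabiliser of $\alpha$. It contains the entries of $E_\alpha$ and $E_\alpha^0$, and it is invariant under $\#$. Its subfield $\BK'_\alpha=\{f:\ f=f^\#\}$ is a finite extension of $\BR(z)$, and $\BK_\alpha=\BK'_\alpha(\I)$.

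For a nonzero column $y$ over $\BK_\alpha$, the function $y^\#y$ equals $|y(z)|^2$ for large real $z$, and so it is nonzero. It is also a sum of squares in $\BK'_\alpha$. By (W),
\begin{equation}\label{norm}
y^\#y=f^\#f\qquad\mbox{for some }f\in\BK_\alpha.
\end{equation}
Hence, the Gram--Schmidt process can be carried out over $\BK_\alpha$. Applied to the columns of $E_\alpha$, it gives a matrix $Z_\alpha$ over $\BK_\alpha$ such that
\[
Z_\alpha^\#Z_\alpha=I,\qquad Z_\alpha Z_\alpha^\#=E_\alpha.
\]
Put $Z_{\tau\alpha}=\tau Z_\alpha$. This is well defined, and the two equalities above are preserved because $\tau$ commutes with $\#$. Construct $Z_\alpha^0$ from $E^0_\alpha$ in the same way. The matrices $Z_\alpha$ and $Z_\alpha^0$ have equal sizes.

{\it Step 3: the Darboux matrix.} The sum over all $\alpha$
\[
\wt w=\sum_\alpha Z_\alpha(Z_\alpha^0)^\#
\]
is invariant under $\Gamma$, and so it is rational. We have $\wt w^\#\wt w=I_m$ and $\wt wE^0_\alpha=E_\alpha\wt w$, whence $\wt wP_0=P\wt w$. Being unitary on $\BR$, the function $\wt w$ has no real poles and has a unitary limit $u$ at infinity. Since $P(\infty)=P_0(\infty)=P_+$, the matrix $u$ is block diagonal. This is the required rotation.

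Let $z_k$ be the poles of $\wt w$ in $\BC_-$, repeated according to their orders, and put
\[
w=\wt wu^{-1}\prod_k\frac{z-z_k}{z-\ov{z_k}}.
\]
Then $w^\#w=I_m$, $w(\infty)=I_m$, all the poles of $w$ lie in $\BC_+$, and $P=w(uP_0u^{-1})w^{-1}$.

{\it Step 4: the triple.} Take a minimal realisation $w=I_m+C(zI_n-A)^{-1}B$. The spectrum of $A$ lies in $\BC_+$, and the pair $\{A,B\}$ is controllable. Put
\begin{equation}\label{triple}
\Lam(0,0)=B,\qquad S(0,0)=\int_0^\infty\E^{\I rA}BB^*\E^{-\I rA^*}dr>0.
\end{equation}
This $S(0,0)$ is the unique solution of \eqref{id}, and so (AG) gives $w=w_A(0,0,\cdot)$. By Theorem \ref{TmDir}, GBDT of the seed $u_1v_0u_2^*$ with this triple has the Weyl function $\vp$. $\Box$

\medskip
Once the triple is found, $v(x,t)$ and $\vp(x,t,z)$ are given by \eqref{res}, \eqref{id}, \eqref{v} and \eqref{evol}. For curves of positive genus, the factorisation \eqref{norm} rests on the existence theorem (W). It is elementary for plane waves, and in the scalar case it can be avoided.

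\medskip
{\bf 2.} Let $m_1=m_2=1$. Two commuting $2\times2$ idempotents of rank one are either equal or complementary. Hence, $\vp$ vanishing at infinity is admissible if and only if it is rational, or it is two-valued with the second branch $-1/\vp^\#$.

\begin{Cy}\label{CySc}
Let $v_0$ be a scalar finite-gap solution. A function $\vp$ is the Weyl function at $(0,0)$ of a GBDT of $v_0$ itself if and only if it is admissible and has the same branch points as $\vp_0$. The Darboux matrix at $(0,0)$ may be taken in the form
\[
w=\big(PP_0+(I_2-P)(I_2-P_0)\big)/g,\qquad g^\#g=\tr(PP_0),\quad g(\infty)=1,
\]
where $g$ is a scalar rational function.
\end{Cy}
{\it Proof.} The necessity follows from \eqref{evol} and Theorem \ref{TmInv}. Conversely, if the branch points coincide, each loop either fixes both $P$ and $P_0$ or replaces them by $I_2-P$ and $I_2-P_0$. Hence, $X=PP_0+(I_2-P)(I_2-P_0)$ is rational. We have $XP_0=PX$, $X(\infty)=I_2$ and $X^\#X=\tr(PP_0)I_2$. Thus, $\tr(PP_0)$ is rational and nonnegative on $\BR$, and so $g$ exists. It remains to apply (AG) and Theorem \ref{TmDir}. $\Box$

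\section{Plane wave seeds and examples}\label{PW}

{\bf 1.} Let $c\in\BR$, and let $a$ be an arbitrary $m_1\times m_2$ matrix. Consider the seed
\begin{equation}\label{seed}
v_0(x,t)=\E^{2\I cx}\E^{\I t(aa^*-2c^2I_{m_1})}a.
\end{equation}
For $m_1=m_2=1$, this is the seed of \cite{Sa25}. Put $V_a=V_0(0,0)$ and $L_a=(z-c)j-\I jV_a\in\cll_1$. Differentiation shows that
\begin{equation}\label{W0}
W_0=\E^{\I\Phi}\exp\big\{\I\big(x-(z+c)t\big)L_a(z)\big\},\quad
\Phi=\big((cx-c^2t)I_m+\tfrac t2V_a^2\big)j.
\end{equation}
Hence, $v_0=v_{L_a}$.

Let $s_1,\dots,s_r$ be the distinct nonzero singular values of $a$, and let $\mu_1,\dots,\mu_r$ be their multiplicities. Put $\zeta_k=\sqrt{(z-c)^2+s_k^2}$, where $\zeta_k\sim z$ at infinity, and put $\zeta_0=1$.

\begin{Tm}\label{TmPW}
An algebraic function $\vp$ vanishing at infinity is the Weyl function at $(0,0)$ of a GBDT of a plane wave \eqref{seed} with given $c$, $s_k$, $\mu_k$ if and only if
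\begin{equation}\label{crit}
2P-I_m=\sum_{k=0}^rB_k(z)/\zeta_k(z),
\end{equation}
where the matrix functions $B_k$ are rational, $B_kB_l=0$ for $k\ne l$, and $\rank B_k=2\mu_k$ over $\BC(z)$ for $k\ge1$.
\end{Tm}
{\it Proof.} The plane waves with given $c,s_k,\mu_k$ are rotations of each other. Let $\Pi_k$ be the spectral projection of $V_a^2$ for the eigenvalue $s_k^2$, and let $\Pi_0$ be the projection onto its kernel. They commute with $j$ and $V_a$, and $L_a^2=(z-c)^2I_m+V_a^2$. Hence, $P_0$ satisfies \eqref{crit} with $B_0=j\Pi_0$ and $B_k=L_a\Pi_k$. Conjugation by a rational matrix function preserves these conditions, which proves the necessity.

Conversely, let \eqref{crit} hold and put $C_k=B_k/\zeta_k$. The branches of $2P-I_m$ are $C_0\pm C_1\pm\dots\pm C_r$, and they commute. From $(2P-I_m)^2=I_m$, we obtain $\sum C_k^2=I_m$ and $C_k^3=C_k$. Thus, the nonzero matrices among
\begin{equation}\label{Ek}
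(C_k^2\pm C_k)/2\qquad(0\le k\le r)
\end{equation}
are the nonzero $E_\alpha$. For $k\ge1$, the integer $\tr C_k$ changes sign under continuation, and so it is zero. Both idempotents \eqref{Ek} then have rank $\mu_k$. For $k=0$, their ranks are determined by $\tr C_0=m_1-m_2$ and $\tr C_0^2=m-2\sum\mu_k$. All these ranks are the same as for the seed, and so \eqref{type} holds. Now, apply Theorem \ref{TmInv}. $\Box$

\medskip
Here, each field $\BK_\alpha$ is either $\BC(z)$ or $\BC(z,\zeta_k)=\BC(\la_k)$, where $\la_k=z-c+\zeta_k=\la_k^\#$. So \eqref{norm} is the usual factorisation of a rational function of one variable which is nonnegative on $\BR$. The whole recovery then reduces to linear algebra and to finding roots of polynomials.

\medskip
{\bf 2.} Let $m_1=m_2=1$ and $|a|=s>0$. Put $\zeta=\sqrt{(z-c)^2+s^2}$ and $\la=z-c+\zeta$. The second branch of $\la$ is $\sigma\la=-s^2/\la$, and $2(z-c)=\la+\sigma\la$. Since $L_a[\la\ \ \I\ov a]^{\top}=\zeta[\la\ \ \I\ov a]^{\top}$, we have $\vp_0(x,t,z)=\I\,\ov{v_0(x,t)}/\la$. With this $\vp_0$ and $x=0$, formula \eqref{evol} is equivalent to \cite[Theorem 4.4]{Sa25}. The next theorem gives the converse.

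\begin{Tm}\label{TmSc}
A function $\vp$ is the Weyl function at $(0,0)$ of a GBDT of the scalar plane wave \eqref{seed} if and only if $\vp(z)=f(\la)$, where $f$ is rational and
\begin{equation}\label{anti}
f(\infty)=0,\qquad f(-s^2/\ov\la)=-1\big/\,\ov{f(\la)}.
\end{equation}
The degree of $f$ is an odd number $2n+1$. Moreover, $n$ is the least order of a triple which generates this solution from a plane wave with the given $c$ and $s$. A triple of order $n$ is obtained by applying \eqref{triple} to the matrix function \eqref{wmin} below.
\end{Tm}
{\it Proof.} Conditions \eqref{anti} say that $\vp\in\BC(z,\zeta)$ vanishes at infinity and has the second branch $-1/\vp^\#$. This branch differs from $\vp$, since $\vp\vp^\#\ge0$ for large real $z$. So the first claim follows from Corollary \ref{CySc}.

Write $f=q/p$, where the polynomials $p,q$ are coprime and $p$ is monic of degree $N>\deg q$. For a polynomial $h$ of degree at most $N$, put $\wh h(\la)=\la^Nh^\#(-s^2/\la)$. Then \eqref{anti} gives $q\wh q=-p\wh p$. Hence, $\wh q=-\kappa p$ and $\wh p=\kappa q$ for some constant $\kappa\ne0$. Applying the operation $h\mapsto\wh h$ to the last equality, we obtain $(-s^2)^Np=-|\kappa|^2p$. Thus, $N=2n+1$ and $|\kappa|=s^N$. Also, $p(0)=0$, since $\deg\wh p<N$.

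Choose the seed by $\I\ov a=(-s^2)^{n+1}/\kappa$, so that $|a|=s$, and put $\beta=\la^{-n-1}p$. Then
\[
\la^{-n}p=\la\beta,\qquad \la^{-n}q=\I\ov a\,\sigma\beta^\#.
\]
The functions $\la z^k$ $(0\le k\le n)$ and $z^k$ $(0\le k<n)$ form a basis in the span of $\la^{1-n},\dots,\la^{n+1}$. Therefore, $\la\beta=\la b_1(z)+b_2(z)$, where $b_1$ is a polynomial with the leading term $2^nz^n$ and $b_2$ is a polynomial of degree less than $n$. It follows that $\sigma\beta^\#=b_1^\#-\la b_2^\#/s^2$. Hence,
\begin{equation}\label{N}
\cln\begin{bmatrix}\la\\ \I\ov a\end{bmatrix}=\la^{-n}\begin{bmatrix}p\\ q\end{bmatrix}
\qquad\mbox{for}\qquad
\cln(z)=\begin{bmatrix}b_1&b_2/(\I\ov a)\\ b_2^\#/(\I a)&b_1^\#\end{bmatrix}.
\end{equation}
We have $\cln^\#\cln=\Delta I_2$ and $\det\cln=\Delta$, where $\Delta=b_1b_1^\#+s^{-2}b_2b_2^\#$. A real zero of $\Delta$ would be a zero of $\cln$, and \eqref{N} would then give a common zero of $p$ and $q$. So $\Delta=gg^\#$, where $g$ is a polynomial with the leading term $2^nz^n$ and with all its zeros in $\BC_+$. Put
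\begin{equation}\label{wmin}
w=\cln/g.
\end{equation}
Then $w^\#w=I_2$, $w(\infty)=I_2$, and $w$ maps $\ran Y_0$ onto $\ran Y$. Thus, Step 4 of the proof of Theorem \ref{TmInv} applies to $w$. For the resulting triple, \eqref{id} gives $\det w=\det(zI-A^*)/\det(zI-A)$, and this fraction is irreducible. Since $\det w=g^\#/g$, the order of the triple is $n$.

Finally, let a triple of order $n'$ generate the same solution from a plane wave with the same $c$ and $s$. By \eqref{evol}, $f$ is the ratio of the entries of $\det(zI-A)\,w_A\,[\la\ \ \I\ov a]^{\top}$, where $a$ now refers to that plane wave. These entries contain only the powers $\la^{-n'},\dots,\la^{n'+1}$. Hence, $2n+1\le2n'+1$. $\Box$

\medskip
Theorem \ref{TmRig} and Corollary \ref{CySc} also give a test which does not mention triples.

\begin{Cy}
A scalar solution $v\in\clb(\BR\times[0,T])$ is a GBDT of the plane wave \eqref{seed} with $a\ne0$ if and only if $\vp(0,0,\cdot)$ and $\vp(0,T,\cdot)$ are algebraic and the branch points of $\vp(0,0,\cdot)$ are exactly $c\pm\I|a|$.
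\end{Cy}

In the examples below, $c=0$ and $a=1$, so that $v_0=\E^{\I t}$ and $\vp_0(0,0,z)=\I/\la$.

\begin{Ee}\label{EeNo}{\rm
The function $\vp=\I/(2\la)$ is rational in $z$ and $\zeta$ and vanishes at infinity. It violates \eqref{anti}, and so it is not admissible. Hence, it does not come from GBDT of any finite-gap seed. If it is the Weyl function at $x=0$ of a continuous bounded potential, then the Weyl functions at all the points $x>0$ are non-algebraic.}
\end{Ee}

\begin{Ee}{\rm
Put $\la=\cot\vartheta$, so that $z=\cot2\vartheta$ and $\vp_0=\I\tan\vartheta$. Let $f=\I\tan((2n+1)\vartheta)$, which is a rational function of $\la$ of degree $2n+1$. The identity
\[
\begin{bmatrix}z&\I\\ \I&z\end{bmatrix}\begin{bmatrix}\cos k\vartheta\\ \I\sin k\vartheta\end{bmatrix}
=\frac1{\sin2\vartheta}\begin{bmatrix}\cos(k+2)\vartheta\\ \I\sin(k+2)\vartheta\end{bmatrix}
\]
shows that $f$ is generated by
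\[
w=(z-\I)^{-n}\begin{bmatrix}z&\I\\ \I&z\end{bmatrix}^n.
\]
The only eigenvalue of $A$ is the branch point $\I$. Since $L_a(z)^2=(z^2+1)I_2$, formulas \eqref{res} and \eqref{W0} show that $\Lam\E^{\I tj/2}$ is a polynomial in $x$ and $t$. Hence, $\E^{-\I t}v$ is rational. For $n=1$, we have $A=\I$, $\Lam(0,0)=[1\ \ 1]$, $S(0,0)=1$, and
\begin{gather*}
\Lam=\begin{bmatrix}1+2(x-\I t)&1-2(x-\I t)\end{bmatrix}\E^{-\I tj/2},\qquad S=1+4x^2+4t^2,\\
v=\E^{\I t}\left(\frac{4(1+2\I t)}{1+4x^2+4t^2}-1\right).
\end{gather*}
This is the Peregrine solution up to sign. Rogue waves of higher orders are well known; see, e.g., \cite{BM,CM}.}
\end{Ee}

\end{document}
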